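\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\H}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\Subset}
\newcommand{\Pg}{\overline{P_g}}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

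\begin{document}

\title[A phase-field model for the genus constraint]{Phase-field approximation of the relaxed perimeter under a genus constraint in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct phase-field energies which $\Gamma$-converge to the relaxation of the perimeter among three-dimensional bodies of genus at most $g$. They add to the Modica-Mortola functional either a stable persistent homology term or a singular value of Gauss' linking integral. The proof shows that handles of short persistence can be removed at vanishing cost in area and volume, however many of them there are. We also show that no fixed tolerance for the persistence suffices, and we derive a thresholding theorem for image segmentation with a topological loss.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, we study how a phase field can be used to minimize the perimeter among solid bodies $E\subset\R^3$ with at most $g$ handles. A handle can be cut by a thin slit or plugged by a thin plate, so this class is not closed in $L^1$. The natural sharp interface energy is therefore a relaxation $\Pg$ of the perimeter which charges for such double layers. Constraints of this kind arise when an organ of known topology is extracted from a volumetric image, or when the number of tunnels in a design is limited.

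In the plane, Dayrens, Masnou, Novaga and Pozzetta \cite{DMNP} expressed the relaxed perimeter under a (simple) connectedness constraint through Steiner trees, and left higher dimensions for future work. Dondl, Novaga, Wirth and Wojtowytsch \cite{DNWW} obtained the planar relaxation as the $\Gamma$-limit of the Modica-Mortola energy with a geodesic distance penalty, building on \cite{BLS,DLW}. In space, connectedness is achieved for free by thin tubes, and this penalty does not see handles. Handles have been monitored by a diffuse Euler number \cite{DuLW}. They are now commonly penalized through persistent homology \cite{Clough,Hu,LTL,YLL} or spectral surrogates of it \cite{KS}. We are not aware of an earlier sharp interface limit for such models.

Here, we prove that $\Pg$ is the $\Gamma$-limit of two phase-field energies, for every $g\ge0$ and every set $E$ (Theorem \ref{theorem main}). The first penalizes the persistence $\ell_g$ of surplus handles. The second replaces the double integral of geodesic distances in \cite{DNWW} by Gauss' linking integral, and its value is given by a linear eigenvalue problem of Maxwell type. Both penalties are continuous.

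The difficulty is that a function may have very small $\ell_g$ although all of its level sets have large genus, so the lower bound cannot be obtained by selecting a level. On surfaces, features of short persistence can be cancelled by a small perturbation \cite{EMP,BLW}. In $\R^3$ this may be impossible, and it is NP-hard to decide whether a level set can be simplified within a given tolerance \cite{ABDGL}. Theorem \ref{theorem simplification} shows that these obstructions cost no area in the limit. Its proof combines the finiteness argument of Kneser and Haken \cite{Kneser,Haken} with a random grid in the manner of Federer and Fleming \cite{FF}. The grid is adapted to the limiting area measure, as in \cite{Feuvrier}, so that no constant is lost. The obstructions do cost area at every fixed tolerance (Theorem \ref{theorem whitehead}). We obtain neither a rate of convergence nor a closed formula for $\Pg$ on general sets.

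Section \ref{section sharp} introduces the relaxed functional and section \ref{section model} the two diffuse energies. The convergence theorem is proved in section \ref{section main}. Section \ref{section extensions} treats rough domains and the counterexample for a fixed tolerance, and section \ref{section segmentation} contains the application to segmentation. Two technical lemmas are proved in the appendices.

\section{Approximation by Sets of Bounded Genus}

\subsection{The sharp interface model}\label{section sharp}

Throughout, $\Omega\subset\R^3$ is a bounded connected Lipschitz domain, $g\ge0$ is an integer and $P(E)=|D\chi_E|(\R^3)$. Homology has real coefficients. The \emph{total genus} of a closed surface is the sum of the genera of its components. Let $\A_g$ be the class of open sets $F\cc\Omega$ whose boundary is a connected $C^\infty$-surface of genus at most $g$. Thus $\A_0$ consists of the smoothly embedded balls. For measurable $E\subset\Omega$ we set
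\[
\Pg(E):=\inf\Big\{\liminf_{n\to\infty}P(F_n)\ \Big|\ F_n\in\A_g,\ F_n\to E\text{ in }L^1\Big\}.
\]
This functional is lower semi-continuous in $L^1$ and satisfies $\Pg\ge P$. It does not depend on the restrictions that we placed on components and cavities.

\begin{lemma}\label{lemma tubes}
If the open set $B\cc\Omega$ has a piecewise smooth Lipschitz boundary of total genus at most $g$, then $\Pg(B)=P(B)$.
\end{lemma}

\begin{proof}
The empty set is a limit of small balls. Otherwise, round off the edges and corners of $B$. If $\partial B$ is disconnected, some component of $\Omega\setminus\partial B$ is adjacent to two components of $\partial B$, since $\Omega$ is connected. Joining these by a thin tube lowers the number of components and preserves the total genus. Finitely many such steps, which change area and volume as little as we like, give a set in $\A_g$.
\end{proof}

\begin{remark}\label{remark torus}
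Let $E$ be the solid torus obtained by revolving a disc of radius $a$ about a vertical axis at distance $b>a$ from its centre, and let the convex hull of $\overline E$ lie in $\Omega$. Then
\[
\overline{P_0}(E)=P(E)+2\pi\min\{a,b-a\}^2 .
\]
For the upper bound, remove a thin slice or insert a thin plate. Conversely, let $F_n\in\A_0$ converge to $E$. A ball cannot contain a circle of revolution of $E$ while its closure avoids a vertical line through the hole. So either all these lines meet $\partial F_n$, or none of these circles lies in $F_n$. In the second case all circles but a set of vanishing measure meet $\partial F_n$, because $|E\setminus F_n|\to0$. Almost every line or circle which meets $\partial F_n$ does so at least twice, which gives the additional area. If we use slightly smaller families of curves, this area lies away from $\partial E$, and lower semi-continuity near $\partial E$ contributes $P(E)$.
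\end{remark}

\subsection{The phase-field model}\label{section model}

Handles can be counted by the loops in a body which link loops in its complement. Linking is used in a similar way to express spanning conditions in \cite{HP}. For disjoint sets $X,Y\subset\R^3$, let $\lk(X,Y)$ be the rank of the linking form on $H_1(X)\times H_1(Y)$. If $A$ is a compact three-dimensional submanifold, then by Alexander duality this form is non-degenerate for $X=A$ and $Y=\R^3\setminus A$, and $\dim H_1(A)$ is the total genus of $\partial A$.

\begin{definition}
A \emph{linked system} consists of two families of loops $\gamma=(\gamma_0,\dots,\gamma_g)$ and $\gamma'=(\gamma_0',\dots,\gamma_g')$, the first disjoint from the second, whose matrix of linking numbers is invertible. For $v\in C_c(\R^3;[0,1])$ we define
\[
\ell_g(v):=\sup\Big\{\big(\min_\gamma v-\max_{\gamma'}v\big)_+\ \Big|\ (\gamma,\gamma')\text{ a linked system}\Big\}.
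\]
\end{definition}

Since loops span the first homology, $\lk(X,Y)>g$ holds if and only if there is a linked system with $\gamma\subset X$ and $\gamma'\subset Y$. In the language of persistent homology \cite{EH}, $\ell_g(v)$ is the supremum of the lengths of the intervals covered by more than $g$ bars in the degree-one barcode of the sets $\{v>t\}$. It is thus at most the length of the $(g+1)$-th longest bar. We only use the definition above.

\begin{lemma}\label{lemma ell}
The following hold for $v,w\in C_c(\R^3;[0,1])$.
\begin{enumerate}
\item $|\ell_g(v)-\ell_g(w)|\le2\|v-w\|_\infty$.
\item $\ell_g(v\circ\Phi)=\ell_g(v)$ for every homeomorphism $\Phi$ of $\R^3$.
\item $\ell_g(\phi\circ v)\le\mathrm{Lip}(\phi)\,\ell_g(v)$ if $\phi:[0,1]\to[0,1]$ is non-decreasing and $\phi(0)=0$.
\item If $\{v>j/m\}\subset X_j\subset\{v\ge j/m\}$ for $0\le j\le m$, and all the maps $H_1(X_{j+1})\to H_1(X_j)$ have rank at most $g$, then $\ell_g(v)\le2/m$.
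\end{enumerate}
\end{lemma}

\begin{proof}
The first three claims are immediate from the definition. For the last, suppose that $s=\max_{\gamma'}v$ and $\min_\gamma v>s+2/m$. With $j=\lfloor ms\rfloor+1$ we have $\gamma\subset X_{j+1}$ and $\gamma'\cap X_j=\emptyset$. Hence the linking matrix has rank at most $g$.
\end{proof}

For the second penalty we replace loops by currents. Fix $R$ with $\overline\Omega\subset B_R$, and let $\J$ be the space of divergence-free fields in $L^2(\R^3;\R^3)$ which vanish outside $B_{R+1}$. Gauss' integral
\[
\Lk(J,J')=\frac1{4\pi}\iint\frac{(x-y)\cdot\big(J(x)\times J'(y)\big)}{|x-y|^3}\d x\d y
\]
is a compact bilinear form on $\J$. Given $\lambda>0$, we introduce the norms
\[
\|J\|_\pm^2=\int e^{\pm\lambda v}|J|^2\d x .
\]
A current is cheap for $\|\cdot\|_-$ where $v$ is large and for $\|\cdot\|_+$ where $v$ is small. Let
\[
\sigma_g(v,\lambda):=\inf_{\operatorname{rank}b\le g}\ \sup_{J,J'\in\J\setminus\{0\}}\frac{|\Lk(J,J')-b(J,J')|}{\|J\|_-\,\|J'\|_+},
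\]
where $b$ ranges over bounded bilinear forms. This is the $(g+1)$-th singular value of $\Lk$. The singular vectors solve the Maxwell system
\[
J=\sigma\curl(e^{\lambda v}J'),\qquad J'=\sigma\curl(e^{-\lambda v}J)\qquad\text{in }B_{R+1}.
\]
Each surplus handle produces an exponentially large singular value, in analogy with the small eigenvalues of the Witten Laplacian \cite{LNV}. We need a version of this fact which is uniform in $v$.

Let $F\in\A_g$, let $d$ be the signed distance from $\partial F$, positive in $F$, and let $r>0$ be so small that $\{|d|\le2r\}$ is a smooth tubular neighbourhood in $\Omega$. We call a continuous function $v$ a \emph{profile} for $(F,r)$ if $v=0$ on $\{d\le-r\}$, $v=1$ on $\{d\ge r\}$, and $v$ is non-decreasing along the inward normal lines in between.

\begin{lemma}\label{lemma spectral}
\leavevmode
\begin{enumerate}
\item If $v$ is a profile for $(F,r)$ with $F\in\A_g$, then $\ell_g(v)=0$ and $\sigma_g(v,\lambda)\le C$. The constant is independent of $v$ and $\lambda$.
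\item If $v\in C_c(B_R;[0,1])$ is $M$-Lipschitz and $0<h<1/10$, then
\[
\ell_g(v)\le 6Mh+\frac2\lambda\log^+\big(Ch^{-6g-7}\sigma_g(v,\lambda)\big),\qquad C=C(R,g).
\]
\end{enumerate}
\end{lemma}

The proof is given in appendix \ref{appendix spectral}. As in \cite{DNWW}, we measure area by
\[
\F_\eps(u)=\frac1{c_0}\int_\Omega\frac\eps2|\nabla u|^2+\frac1\eps W(u)\d x,\qquad W(u)=u^2(1-u)^2,\quad c_0=\int_0^1\sqrt{2W}\d s .
\]
Functions in $W^{1,2}$ have no traces on curves in $\R^3$. We therefore evaluate the penalties on $\bar u=\varrho_{\eps^2}*u$, where $u$ is extended by zero and $\varrho_{\eps^2}$ is a standard mollifier of radius $\eps^2$. Such filters are customary in topology optimization \cite{Bourdin}. Choose any parameters with
\[
\Lambda_\eps\to\infty,\qquad \frac{\lambda_\eps}{|\log\eps|}\to\infty,\qquad\kappa>0 .
\]
For $u\in W^{1,2}_0(\Omega;[0,1])$ we define
\begin{equation}\label{eq energies}
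\E_\eps^\ell(u)=\F_\eps(u)+\Lambda_\eps\,\ell_g(\bar u),\qquad
\E_\eps^\sigma(u)=\F_\eps(u)+\eps^\kappa\sigma_g(\bar u,\lambda_\eps).
\end{equation}
Both energies are $+\infty$ elsewhere in $L^1(\Omega)$.

\subsection{The sharp interface limit}\label{section main}

The main result is that both energies approximate the relaxed perimeter.

\begin{theorem}\label{theorem main}
Let $\E_\eps$ be either of the energies in \eqref{eq energies}. Then
\[
\Big[\Gamma(L^1)-\lim_{\eps\to0}\E_\eps\Big](u)=\begin{cases}\Pg(E)&\text{if }u=\chi_E,\\+\infty&\text{if $u$ is not a characteristic function.}\end{cases}
\]
Sequences of bounded energy are precompact in $L^1(\Omega)$.
\end{theorem}

The lower bound rests on the following coarea inequality with topological control, in which no double-well potential appears.

\begin{theorem}\label{theorem simplification}
Let $v_n\in C_c(\R^3;[0,1])\cap W^{1,1}(\R^3)$ vanish outside the $r_n$-neighbourhood of $\Omega$, where $r_n\to0$. If $v_n\to v$ in $L^1$ and $\ell_g(v_n)\to0$, then
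\[
\int_0^1\Pg(\{v>t\})\d t\le\liminf_{n\to\infty}\int|\nabla v_n|\d x .
\]
\end{theorem}

We first deduce Theorem \ref{theorem main} from it.

\begin{proof}[Proof of the $\limsup$-inequality]
The upper $\Gamma$-limit is lower semi-continuous, so it suffices to consider $F\in\A_g$. Let $u_\eps=q_\eps(d)$ be the usual recovery sequence \cite{Modica}. Here $q_\eps$ is Lipschitz and non-decreasing, it passes from $0$ to $1$ within $[-\sqrt\eps,\sqrt\eps]$, and $\F_\eps(u_\eps)\to P(F)$. For small $\eps$ and $|d(x)|\le r$ we have
\[
\nabla\bar u_\eps(x)\cdot\nabla d(x)=\int\varrho_{\eps^2}(x-y)\,q_\eps'(d(y))\,\nabla d(y)\cdot\nabla d(x)\d y\ge0 .
\]
Thus $\bar u_\eps$ is a profile for $(F,r)$, and both penalties tend to zero by Lemma \ref{lemma spectral}(1).
\end{proof}

\begin{proof}[Proof of compactness and of the $\liminf$-inequality]
Suppose that $\E_\eps(u_\eps)\le C$. Then $\ell_g(\bar u_\eps)\to0$. This is clear for $\E^\ell_\eps$. For $\E^\sigma_\eps$ we apply Lemma \ref{lemma spectral}(2) with $M=C\eps^{-2}$ and $h=\eps^3$, and find $\ell_g(\bar u_\eps)\le C\eps+C|\log\eps|/\lambda_\eps$.

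Let $G(s)=c_0^{-1}\int_0^s\sqrt{2W}=3s^2-2s^3$ and $v_\eps=G(\bar u_\eps)$. By Lemma \ref{lemma ell}(3), $\ell_g(v_\eps)\to0$. The function $\sqrt W$ is $1$-Lipschitz on $[0,1]$, and $\|\bar u_\eps-u_\eps\|_2\le\eps^2\|\nabla u_\eps\|_2$. Therefore
\[
\int|\nabla v_\eps|\d x\le\frac{\sqrt2}{c_0}\Big(\big\|\sqrt{W(u_\eps)}\big\|_2+\eps^2\|\nabla u_\eps\|_2\Big)\|\nabla u_\eps\|_2\le(1+C\eps)\,\F_\eps(u_\eps).
\]
By $BV$-compactness, a subsequence of $v_\eps$ converges in $L^1$, and so does the corresponding subsequence of $u_\eps$. Since $\int W(u_\eps)\to0$, both have the same limit $\chi_E$. Theorem \ref{theorem simplification} gives $\Pg(E)\le\liminf\F_\eps(u_\eps)$.
\end{proof}

For Theorem \ref{theorem simplification} we need normal surfaces; see \cite[Section 1.1]{Hatcher} for an introduction. Let $\T$ be a locally finite linear triangulation of $\R^3$. A compact surface without boundary, possibly empty, is \emph{normal} if it is transversal to the simplices and meets each tetrahedron in discs of the following kind. The disc separates the four vertices into two non-empty sets $I$ and $J$. It has exactly one \emph{corner} on each edge from $I$ to $J$, and it meets no other edge. The partition is the \emph{type} of the disc. Disjoint discs in a tetrahedron have at most five types, four triangular and one quadrilateral. A surface \emph{encloses} the points of the compact set which it bounds. We write $A^*$ for the closure of $\R^3\setminus A$.

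\begin{lemma}\label{lemma kneser}
Let $A_1,\dots,A_m$ be compact smooth three-dimensional submanifolds with $A_{j+1}\subset\operatorname{int}A_j$, whose boundaries are transversal to the simplices of $\T$. Assume that $A_1$ meets at most $N$ tetrahedra and that $\lk(A_{j+1},A_j^*)\le g$ for all $j<m$. Then for all but at most $6N$ indices $j<m$ there is a normal surface $S$ such that
\begin{enumerate}
\item $S$ has total genus at most $g$,
\item $\#(S\cap e)\le\#(\partial A_j\cap e)$ for every edge $e$, and
\item $S$ encloses exactly the vertices which lie in $A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} In this step, we make all boundaries normal simultaneously. Put $\Sigma=\bigcup_j\partial A_j$, and label each point outside $\Sigma$ by the number of sets $A_j$ containing it. We use two operations. They keep the sets nested and preserve the labels of the vertices. They increase neither the numbers $\#(\partial A_j\cap e)$ nor the ranks $\lk(A_{j+1},A_j^*)$.

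The first operation refills the simplices. Let $\Gamma$ be the graph formed by the edges of $\T$ and the arcs in which $\Sigma$ meets the faces. Closed curves inside faces are discarded. On the boundary of each tetrahedron the arcs form disjoint Jordan curves, which we span by disjoint discs in the tetrahedron. The arcs cut each face into discs, and the old label is constant along the inner side of the boundary of each of these. The spanning discs cut each tetrahedron into balls, each of which meets the boundary of the tetrahedron in a connected set. So the labels on the edges extend uniquely to the complement of the new surface, and they define new nested sets $A_j$.

The new sets $A_j$ and $A_j^*$ have the same traces on $\Gamma$ as the old ones. They are subcomplexes of a cell decomposition of $\R^3$ with $1$-skeleton $\Gamma$. Hence their first homology is spanned by loops in $\Gamma$, and these loops lie in the corresponding old sets. It follows that $\lk(A_{j+1},A_j^*)$ does not increase.

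The second operation applies if, after refilling, one of the discs in a tetrahedron $\tau$ meets an edge $e$ twice. Among the pairs of points of $e$ which lie on a common disc in $\tau$, take the closest. By the Jordan curve theorem on $\partial\tau$, any other disc would meet the segment between them an even number of times. So the interior of this segment misses $\Sigma$. Together with an arc across the disc, the segment bounds a bigon in one of the balls. We push the surface across the bigon, by an isotopy which stays away from the vertices, the other edges and the other sheets of $\Sigma$. This removes two points from $\Sigma\cap e$.

We alternate the two operations. The process stops after finitely many steps, and then $\Sigma$ is normal. Points with a positive label occur only in the $N$ tetrahedra from the statement.

{\bf Step 2.} In this step, we apply Kneser's counting argument. The discs cut each tetrahedron into pieces. All but at most six of them are prisms between two consecutive discs of the same type. Each piece has a single label. Hence for all but at most $6N$ indices $j<m$, the set $\overline{A_j\setminus A_{j+1}}$ consists of prisms only. Fix such an index. The prisms fit together so that each component of this set is an interval bundle over a closed connected surface $M$. Closed surfaces in $\R^3$ are two-sided, so the component is a product $M\times[0,1]$. It contains no vertex.

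Let $B$ be the union of those components of $A_j$ which meet $A_{j+1}$, and let $S=\partial B$. Then (2) and (3) hold. The set $B$ arises from $A_{j+1}$ by attaching products $M\times[0,1]$ along one or both ends. Each $M\times\{\frac12\}$ is connected and separates $\R^3$. A $1$-cycle in $B$ therefore has intersection number zero with it, and is homologous in $B$ to a cycle which avoids it. So $H_1(A_{j+1})\to H_1(B)$ is onto. Moreover, $H_1(B)\to H_1(A_j)$ is injective. By Alexander duality,
\[
\dim H_1(B)=\operatorname{rank}\big(H_1(A_{j+1})\to H_1(A_j)\big)=\lk(A_{j+1},A_j^*)\le g ,
\]
which is (1).
\end{proof}

The next lemma puts a normal surface into a position where its area can be computed. It is proved in appendix \ref{appendix straight}.

\begin{lemma}\label{lemma straight}
Let $S$ be a normal surface. Choose new positions for its corners in the interiors of their edges, in the same order. Then there is a normal surface with the new corners and the same pattern of discs. It is homeomorphic to $S$, encloses the same vertices, and bounds a piecewise smooth Lipschitz set. The area of each disc is a continuous function of the positions of its corners, and a disc with coplanar corners is planar.
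\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem simplification}]
{\bf Preliminaries and heuristics.} We may assume that $\int|\nabla v_n|\to L<\infty$.

It suffices to treat $v=\chi_E$. To see this, pass to a subsequence along which the measures $P(\{v_n>t\})\d t$ converge weakly to a measure $\pi$ on $[0,1]$, of mass $L$. Let $\pi'$ be the density of its absolutely continuous part. The truncations $w_{n,h}=\min\{1,(v_n-t)_+/h\}$ satisfy
\[
\ell_g(w_{n,h})\le\frac{\ell_g(v_n)}h,\qquad\limsup_{n\to\infty}\int|\nabla w_{n,h}|\d x\le\frac{\pi([t,t+h])}h .
\]
For almost every $t$, a diagonal sequence with $h\to0$ converges to $\chi_{\{v>t\}}$, has $\ell_g\to0$, and has total variation at most $\pi'(t)+o(1)$. The special case then gives $\Pg(\{v>t\})\le\pi'(t)$, which we integrate.

So let $v=\chi_E$. By Lemma \ref{lemma ell}(1) we may assume that $v_n$ is smooth. Since $\Omega$ is Lipschitz, there are diffeomorphisms arbitrarily $C^1$-close to the identity which map $\overline\Omega$ into $\Omega$. By Lemma \ref{lemma ell}(2) and the lower semi-continuity of $\Pg$, we may thus assume that all $v_n$ are supported in one compact subset of $\Omega$.

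Fix $0<\eta<1/100$. From now on, $C$ depends only on $L$ and $\Omega$. We will find a set $B$ as in Lemma \ref{lemma tubes} with
\begin{equation}\label{eq goal}
P(B)\le L+C\eta,\qquad|B\Delta E|\le C\eta .
\end{equation}
Letting $\eta\to0$ then proves the theorem.

The number of tetrahedra will be fixed before $n$ is chosen. As $\ell_g(v_n)\to0$, we can apply Lemma \ref{lemma kneser} to far more level sets than there are tetrahedra. On an arbitrary grid, this would increase the area by a constant factor. To avoid the loss, we follow the flat part of the limiting area measure exactly, and we place the edges so that they miss almost all of the rest.

{\bf Step 1.} In this step, we flatten the rectifiable part of the limit. Consider the varifolds
\[
V_n(\varphi)=\int\varphi(x,\nabla v_n)\d x,
\]
where $\varphi(x,\xi)$ is continuous, and even and positively $1$-homogeneous in $\xi$. Along a subsequence they converge to a varifold $V$, whose weight measure $\mu$ has mass $L$.

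Let $\Theta^*$ be the upper $2$-density of $\mu$. By the density theorems \cite[Theorem 2.56]{AFP}, the set $\{\Theta^*=\infty\}$ is $\H^2$-null. The set $\{0<\Theta^*<\infty\}$ is $\sigma$-finite for $\H^2$, and $\mu\ll\H^2$ on it. We split it into a countably rectifiable and a purely unrectifiable part. By inner regularity and Egorov's theorem, there are disjoint compact sets $D,Z,Q\subset\operatorname{spt}\mu$ which carry all of $\mu$ up to mass $\eta$, with the following properties.
\begin{itemize}
\item $\omega(r):=\sup_{x\in D}r^{-2}\mu(\overline B_r(x))\to0$ as $r\to0$.
\item $Z$ is $\sigma$-finite for $\H^2$ and purely unrectifiable. By the Besicovitch-Federer theorem \cite[Theorem 18.1]{Mattila}, almost every line misses $Z$.
\item $Q$ is countably rectifiable and $\mu\ll\H^2$ on $Q$.
\end{itemize}

At $\mu$-almost every $x\in Q$ there is a $C^1$-surface $M_x\ni x$ such that $x$ is a Lebesgue point, with positive value, of the density of $\mu|_{Q\cap M_x}$, while the rest of $\mu$ has density zero at $x$. Take Euclidean coordinates $(y,z)\in\R^2\times\R$ centred at $x$ in which the tangent plane is $\{z=0\}$. For all small $r$, the set
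\[
G=Q\cap M_x\cap\{|y|\le(1-4\eta)r,\ |z|\le\eta r\}
\]
lies in a $C^1$-graph over this plane and satisfies $\mu(G)\ge(1-9\eta)\mu(\overline B_r(x))$. By the Vitali-Besicovitch theorem, finitely many disjoint closed balls $B_i\subset\Omega\setminus(D\cup Z)$ of this kind cover $Q$ up to mass $\eta$. We denote the corresponding sets by $G_i$, the planes by $H_i$ and their normals by $\nu_i$. Let $\Pi_i\subset H_i$ be the closed disc $\{|y|\le(1-4\eta)r\}$.

In $B_i$ define
\[
\psi(y,z)=\big(y,\,(1-\chi_1(|y|)\chi_2(|z|))\,z\big),
\]
and let $\psi$ be the identity elsewhere. Here $\chi_1$ and $\chi_2$ are smooth and non-increasing, with slopes at most $C/(\eta r)$. They drop from $1$ to $0$ on $[(1-4\eta)r,(1-3\eta)r]$ and $[\eta r,2\eta r]$ respectively. Then $|D\psi|\le C$, and $\psi$ is non-decreasing in $z$. The maps $\psi_n=(1-\frac1n)\psi+\frac1n\mathrm{id}$ are therefore diffeomorphisms. They equal the identity outside a fixed set of volume at most $C\eta$.

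We replace $v_n$ by $v_n\circ\psi_n^{-1}$, and keep the notation $v_n$ and $V_n$. This leaves $\ell_g(v_n)$ unchanged. The supports stay in a compact set $K\subset\Omega$, which we take to contain the balls $B_i$, and
\begin{equation}\label{eq after flattening}
\int|\nabla v_n|\d x\le C,\qquad\int v_n(1-v_n)\d x\to0,\qquad\limsup_{n\to\infty}\|v_n-\chi_E\|_1\le C\eta .
\end{equation}
Since $\psi_n\to\psi$ in $C^1$, the new varifolds converge to the varifold $V'$ given by
\[
V'(\varphi)=\int\varphi\big(\psi(x),\cof D\psi(x)\,\xi\big)\d V(x,\xi).
\]
On $G_i$, both $\psi$ and $D\psi$ agree with the orthogonal projection onto $H_i$. This projection does not increase mass, turns all normals into multiples of $\nu_i$, and maps $\mu|_{G_i}$ to an absolutely continuous measure. Hence
\begin{equation}\label{eq decomposition}
V'(\varphi)=\sum_i\int_{\Pi_i}\varphi(x,\nu_i)\,\theta_i\d\H^2+V|_{D\cup Z}(\varphi)+V_{\rm rem}(\varphi),
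\end{equation}
where $\theta_i\ge0$, $\sum_i\int\theta_i\d\H^2\le L$, and $V_{\rm rem}$ has mass at most $C\eta$. Near $D$, the weight of $V'$ is still $\mu$.

{\bf Step 2.} In this step, we choose a triangulation and a way of charging area to its edges. Divide each cube of the lattice $\rho\Z^3$ into six tetrahedra in the standard way, so that every vertex has $14$ neighbours. There is an absolute constant $c>0$ such that moving each vertex by at most $3c\rho$ leaves a triangulation by uniformly non-degenerate tetrahedra of diameter at most $2\rho$.

Let $\rho\le\eta^2$ be much smaller than $\dist(K,\partial\Omega)$ and than the mutual distances of $D$ and the balls $B_i$. By moving vertices by at most $2c\rho$, we obtain a triangulation $\T$ in which every vertex within $10\rho$ of $\Pi_i$ has distance at least $2c\rho$ from $H_i$. Only the tetrahedra which meet $\Omega$, and their edges and vertices, will matter. Let $N$ be the number of these tetrahedra.

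Call an edge $e$ \emph{$i$-flat} if it crosses $H_i$ and $\dist(e,\Pi_i)\le\rho$. For such an edge, let $y_e$ be the point $e\cap H_i$ and put
\[
w_e=\eta\rho^2+\sum_{\tau\supset e}\frac{\H^2(\tau\cap H_i)}{j_\tau},
\]
where $j_\tau\in\{3,4\}$ is the number of corners of the polygon $\tau\cap H_i$. For every other edge, let $y_e$ be the midpoint and $w_e=C_1\rho^2$, with a large absolute constant $C_1$. In all cases $\eta\rho^2\le w_e\le C\rho^2$.

We claim that every surface $S$ which is normal for $\T$ can be repositioned by Lemma \ref{lemma straight} so that
\begin{equation}\label{eq area}
\H^2(S)\le\sum_e w_e\,\#(S\cap e).
\end{equation}
Put all corners on $e$ very close to $y_e$. If all corners of a disc in $\tau$ lie on $i$-flat edges, then the disc has the same type as $\tau\cap H_i$. Its area is then at most $\H^2(\tau\cap H_i)+\eta\rho^2/6$, and we share it equally among its corners. Any other disc has area at most $C\rho^2$, because the points $y_e$ have distance at least $2c\rho$ from the vertices. We charge it to a corner on an edge which is not flat. A point is a corner of at most six discs, so \eqref{eq area} follows.

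{\bf Step 3.} In this step, we compute the mean charge for randomly placed edges. For each vertex $p$, let $x_p$ be an independent random point with the uniform density $f_p$ on $B_{c\rho}(p)$. For $e=[p,q]$ write $\tilde e=[x_p,x_q]$, and let $\partial_e$ be the derivative along $\tilde e$ with respect to arc length. For continuous $\zeta\ge0$, a change of variables gives
\[
\Ex\int_{\tilde e}\zeta\,|\partial_ev_n|\d\H^1=V_n(\zeta k_e),
\]
where
\[
k_e(x,\xi)=\int_0^1\!\!\int_{\R^3}|z\cdot\xi|\,f_p(x-sz)\,f_q(x+(1-s)z)\d z\d s .
\]
The kernel $k_e$ is continuous, it is bounded by $C\rho^{-2}|\xi|$, and it vanishes where $\dist(x,e)\ge c\rho$. In particular,
\begin{equation}\label{eq kernel bound}
\sum_ew_ek_e(x,\xi)\le C|\xi| .
\end{equation}

Near $\Pi_i$, the point $x_p$ lies on the same side of $H_i$ as $p$. So only $i$-flat edges contribute to the sum \eqref{eq kernel bound} at points of $\Pi_i$. For these edges, $\int_{H_i}k_e(x,\nu_i)\d\H^2$ is the probability that $\tilde e$ crosses $H_i$, which is $1$. Let $\theta\ge0$ be continuous with compact support in $H_i$. The polygons $\tau\cap H_i$ do not overlap, so a comparison with Riemann sums shows that
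\[
\limsup_{\rho\to0}\int_{\Pi_i}\theta\sum_ew_ek_e(x,\nu_i)\d\H^2\le(1+C\eta)\int_{H_i}\theta\d\H^2 .
\]
By \eqref{eq kernel bound} and density, this extends to all $\theta\ge0$ in $L^1$. For small $\rho$ we thus have
\begin{equation}\label{eq flat part}
\sum_i\int_{\Pi_i}\theta_i\sum_ew_ek_e(x,\nu_i)\d\H^2\le L+C\eta .
\end{equation}

{\bf Step 4.} In this step, we move the edges out of the way of the mass on $D$ and $Z$. Call $e$ \emph{quiet} if $\dist(e,D)\le\rho$. For a quiet edge, Markov's inequality gives
\[
\limsup_{n\to\infty}\ \mathbb P\Big(\int_{\tilde e}|\partial_ev_n|\d\H^1\ge\eta\Big)\le\frac{V'(k_e)}\eta\le\frac{C\,\omega(4\rho)}\eta .
\]
We now fix $\rho$ so small that the right-hand side is less than $\eta^2/2$ and \eqref{eq flat part} holds. Almost surely no $\tilde e$ meets the compact set $Z$. So there is an open set $U\supset Z$ which each $\tilde e$ meets with probability less than $\eta^2/2$.

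A vertex $p$ is \emph{bad} if $\eta\le v_n(x_p)\le1-\eta$. An edge $e$ is \emph{bad} if $\tilde e$ meets $U$, or if $e$ is quiet and $\int_{\tilde e}|\partial_ev_n|\ge\eta$. By \eqref{eq after flattening} and the choices just made, for large $n$ each vertex is bad with probability at most $\eta$, and each edge with probability at most $\eta^2$.

We change the law of the points so that nothing is bad. Order the vertices, and choose $x_p$ successively and uniformly among those points of $B_{c\rho}(p)$ for which
\begin{itemize}
\item the vertex $p$ is not bad,
\item no edge from $p$ to an earlier vertex is bad, and
\item each edge from $p$ to a later vertex $q$ is bad with probability at most $\eta$ when $x_q$ has density $f_q$.
\end{itemize}
These are at most $15$ requirements. Each excludes a fraction at most $\eta$ of the ball. For the third kind this follows from Markov's inequality, and for the second from the requirement of the third kind at the earlier vertex. The conditional density of $x_p$ is thus at most $(1-15\eta)^{-1}f_p$. Consequently the law of each pair $(x_p,x_q)$ is at most $1+C\eta$ times its original law. From now on, $\Ex$ refers to the new law.

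Define
\[
a(t)=\sum_ew_e\,\#\big(\tilde e\cap\{v_n=t\}\big),\qquad X=\int_{2\eta}^{1-2\eta}a(t)\d t .
\]
On a quiet edge, $v_n$ takes no value in $[2\eta,1-2\eta]$. Let $\zeta:\R^3\to[0,1]$ be continuous, with $\zeta=0$ on $Z$ and $\zeta=1$ outside $U$. Since no edge meets $U$, the one-dimensional coarea formula gives
\[
\Ex X\le(1+C\eta)\,V_n\Big(\zeta\sum_{e\text{ not quiet}}w_ek_e\Big).
\]
The test function vanishes on $D\cup Z$. By \eqref{eq decomposition}, \eqref{eq kernel bound} and \eqref{eq flat part}, we obtain $\Ex X\le L+C\eta$ for all large $n$.

To control the volume, pick a vertex $p(\tau)$ of each tetrahedron and put
\[
Y=\sum_\tau\int_\tau|v_n-v_n(x_{p(\tau)})|\d x .
\]
Poincar\'e's inequality and \eqref{eq after flattening} give $\Ex Y\le C\rho\le C\eta^2$. Hence some choice of the points satisfies $X+Y/\eta\le L+C\eta$. For this choice,
\begin{equation}\label{eq XY}
X\le L+C\eta,\qquad Y\le C\eta .
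\end{equation}

{\bf Step 5.} In this step, we select a level and conclude. Fix an integer $m\ge(6N+1)/\eta$ and let $\delta=(1-4\eta)/m$. These numbers do not depend on $n$. Take $n$ so large that Step 4 applies, $\|v_n-\chi_E\|_1\le C\eta$ and $\ell_g(v_n)<\delta$. Let $\widetilde\T$ be the triangulation with the vertices $x_p$ from \eqref{eq XY}.

For $s\in(0,1)$ consider the levels $t_j=2\eta+(j-1+s)\delta$, $1\le j\le m$. By Sard's theorem and averaging over $s$, we can choose $s$ such that the sets $A_j=\{v_n\ge t_j\}$ have smooth boundaries transversal to $\widetilde\T$, and such that $\delta\sum_ja(t_j)\le X$. Since $t_{j+1}-t_j>\ell_g(v_n)$, we have $\lk(A_{j+1},A_j^*)\le g$. Lemma \ref{lemma kneser} provides a normal surface for at least $m-1-6N\ge(1-\eta)m$ indices. One of these indices satisfies
\[
a(t_j)\le\frac X{(1-\eta)(1-4\eta)}\le L+C\eta .
\]
We carry the corresponding surface over to $\T$ by the simplicial homeomorphism, and position it as in \eqref{eq area}. The result $S$ has total genus at most $g$. It bounds a piecewise smooth Lipschitz set $B$, which lies within $C\rho$ of $K$ and hence compactly in $\Omega$. Moreover, $P(B)\le a(t_j)\le L+C\eta$.

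A vertex $p$ lies in $B$ exactly if $v_n(x_p)\ge t_j$. No vertex is bad, so $|\chi_B-v_n(x_{p(\tau)})|\le\eta$ on every tetrahedron $\tau$ which $S$ does not meet. Since $w_e\ge\eta\rho^2$, the other tetrahedra have total volume at most $C\rho\,a(t_j)/\eta\le C\eta$. Therefore
\[
\|\chi_B-v_n\|_1\le Y+C\eta\le C\eta ,
\]
and \eqref{eq goal} follows.
\end{proof}

\subsection{Extensions and further observations}\label{section extensions}

The proof of Theorem \ref{theorem main} uses only two properties of the penalty. It tends to zero along profiles, and its boundedness forces $\ell_g(\bar u_\eps)\to0$.

\begin{remark}
Let $l_1\ge l_2\ge\dots$ be the lengths of the degree-one bars of $\bar u$. All superlevel sets $\{v>t\}$, $0<t<1$, of a profile retract onto $\{d\ge r\}$, so a profile has at most $g$ bars. Hence Theorem \ref{theorem main} also holds for the penalties $\Lambda_\eps l_{g+1}$ and $\Lambda_\eps\sum_{j>g}l_j^p$ with $p\ge1$. The case $p=2$ is the term which suppresses surplus handles in \cite{Clough}. For $p=1$ the lower bound is elementary, since the sum dominates the integral of the surplus genus over all levels. For $p>1$ no such inequality holds.
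\end{remark}

In the plane, bounded simple sets are limits of smooth simply connected sets with converging perimeter \cite{DMNP}. The following is a counterpart in space. Its hypothesis is purely homological, so the set need not be simply connected when $g=0$.

\begin{corollary}
Let $U\subset\Omega$ be open with $\dim H_1(U)\le g$ and $\H^2(\partial U)=P(U)<\infty$. Then $\Pg(U)=P(U)$.
\end{corollary}

\begin{proof}
By Schmidt's theorem \cite{Schmidt}, the condition on $\partial U$ implies that $U$ is exhausted by smooth sets $U_j\cc U$ with $P(U_j)\to P(U)$. Each $H_1(U_j)$ is finite-dimensional, and a class which vanishes in $U$ already vanishes in a later $U_i$. After passing to a subsequence, we thus have $U_j\cc U_{j+1}$, and $H_1(U_j)\to H_1(U_{j+1})$ has rank at most $g$. Choose $\chi_j\in C_c^\infty(U_{j+1};[0,1])$ equal to $1$ on $U_j$, with $\int|\nabla\chi_j|\to P(U)$. The functions $v_n=\frac1n\sum_{j=n+1}^{2n}\chi_j$ converge to $\chi_U$, and $\ell_g(v_n)\le2/n$ by Lemma \ref{lemma ell}(4). Now apply Theorem \ref{theorem simplification}.
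\end{proof}

The planar model of \cite{DNWW} inspects only levels close to the two wells. The next result shows that in space the hypothesis $\ell_g(v_n)\to0$ cannot be weakened to any fixed tolerance.

\begin{theorem}\label{theorem whitehead}
For every $\delta>0$ there are a set $E\cc\Omega$ and Lipschitz functions $v_n\in C_c(\Omega;[0,1])$ such that
\[
v_n\to\chi_E\text{ in }L^1,\qquad\ell_0(v_n)\le\delta,\qquad\lim_{n\to\infty}\int|\nabla v_n|\d x=P(E)<\overline{P_0}(E).
\]
\end{theorem}

\begin{proof}
{\bf Step 1.} Fix $m\ge2/\delta$. Whitehead's construction \cite{Whitehead}, \cite[Section 3.I]{Rolfsen} provides polyhedral solid tori $T_0\supset T_1\supset\dots\supset T_m$ in $\Omega$ with two properties. Each is null-homotopic in the interior of the preceding one. A meridian of $T_0$, pushed slightly outwards, is not contractible in $\R^3\setminus T_m$. In particular, no sphere separates this meridian from the core of $T_m$.

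Take a triangulation in which the tori are subcomplexes. Let $\chi_j$ be the piecewise affine function which is $1$ at the vertices in $T_j$ and $0$ at all others. Put $v=\frac1m\sum_{j=1}^m\chi_j$. By Lemma \ref{lemma ell}(4), $\ell_0(v)\le\delta$.

{\bf Step 2.} In this step, we define $E$ and $v_n$ for $n\ge2$. On the edges, let $v_n=v$. Call a face \emph{full} if $v\equiv1$ on it, and let $v_n=1$ on full faces. On any other face $f$, with centroid $o$, let
\[
v_n\big(o+r(y-o)\big)=v(y)\,\big(1-n(1-r)\big)_+,\qquad y\in\partial f,\quad0\le r\le1 .
\]
For $y$ in a full face put $b(y)=1$. For $y$ in any other face, let $1-b(y)$ be the smallest barycentric coordinate of $y$ in that face. On tetrahedra where $v\equiv0$, let $v_n=0$. On any other tetrahedron $\tau$, with centroid $o$, let
\[
v_n\big(o+r(y-o)\big)=1-\big(1-v_n(y)\big)\,\phi\big(n(b(y)-r)\big),\qquad y\in\partial\tau,\quad0\le r\le1,
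\]
where $\phi(s)=\min\{1,(1-s)_+\}$. Let $E$ be the union of the sets $\{r\le b(y)\}$ over these tetrahedra. Then $T_m\subset E\subset T_0$ and $v_n\to\chi_E$.

The boundary of $E$ consists of the caps $\{r=b(y)\}$ over the faces which are not full, and different caps meet only along edges. Within distance $C/n$ of the edges we have $|\nabla v_n|\le Cn$, on a volume of at most $C/n^2$. Elsewhere, $v_n$ is constant except for one monotone transition across each cap. Hence $\int|\nabla v_n|\to P(E)$.

{\bf Step 3.} In this step, we show that $\ell_0(v_n)\le\ell_0(v)$. Let $0<t<1$. Since $v_n=v$ on the edges, it suffices to show that every loop in $\{v_n>t\}$ or in $\{v_n<t\}$ can be deformed, within that set, into the edges. There is nothing to check in simplices where $v_n$ is constant.

In a tetrahedron $\tau$, the function $v_n$ is non-increasing along the rays from the centroid. So $\{v_n<t\}\cap\tau$ retracts onto its trace on $\partial\tau$, and $\{v_n>t\}\cap\tau$ is star-shaped. The trace of the latter set on $\partial\tau$ is path-connected or empty. Indeed, each of its points can be joined within it to an edge of $\tau$, and the part of the edges of $\tau$ where the affine function $v$ exceeds $t$ is connected. In both cases loops can therefore be pushed into the faces.

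In a face $f$ which is not full, the roles are reversed. The set $\{v_n>t\}\cap f$ retracts onto its trace on $\partial f$. The set $\{v_n<t\}\cap f$ is star-shaped, and its trace $\{v<t\}\cap\partial f$ is connected or empty. So loops can be pushed into the edges.

{\bf Step 4.} Choose smooth tubes $N_1\cc\operatorname{int}T_m$ around the core of $T_m$ and $N_2\cc\Omega\setminus T_0$ around the meridian, each fibred by circles over a disc. Let $F_n\in\A_0$ converge to $E$. By Step 1, either no circle of $N_1$ lies in $F_n$, or no circle of $N_2$ lies outside $\overline{F_n}$. Now $|N_1\setminus F_n|\to0$ and $|N_2\cap F_n|\to0$. So in one of the tubes, all circles but a set of vanishing measure meet $\partial F_n$. The projections onto the discs are Lipschitz, and hence $\H^2(\partial F_n\cap(N_1\cup N_2))\ge c$ for large $n$, with $c>0$ depending only on the tubes. Lower semi-continuity outside $\overline{N_1\cup N_2}$ yields $\overline{P_0}(E)\ge P(E)+c$.
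\end{proof}

\begin{remark}
In this example $v_n\to\chi_E$ locally uniformly away from $\partial E$. If $\delta<1$, no loop in the interior of $E$ links a loop outside $E$. Thus $\overline{P_0}(E)$ can exceed $P(E)$ even though the two phases are completely unlinked. The planar formula of \cite{DMNP} therefore has no analogue in which the Steiner tree is replaced by a least-area set meeting all linked pairs of loops.
\end{remark}

\section{Application to Image Segmentation}\label{section segmentation}

Let $f\in L^\infty(\Omega)$ be the cost of assigning a point to the foreground. The two-phase segmentation problem with a genus prior is
\begin{equation}\label{eq segmentation}
\text{minimize}\quad\Pg(E)+\int_Ef\d x\quad\text{over }E\subset\Omega .
\end{equation}
By the definition of $\Pg$, its value $m_g$ is the infimum of $P(F)+\int_Ff$ over $F\in\A_g$.

\begin{remark}
For fixed $\eps$, the map $u\mapsto\bar u$ is continuous from $L^1$ to $C^0$. Both penalties are thus continuous in $L^1$, by Lemma \ref{lemma ell}(1) and the evident bound $\sigma_g(v,\lambda)\le e^{\lambda\|v-w\|_\infty}\sigma_g(w,\lambda)$. So $\E_\eps(u)+\int fu$ has a minimizer. By Theorem \ref{theorem main}, the minimal values converge to $m_g$, and minimizers subconverge to solutions of \eqref{eq segmentation}.
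\end{remark}

Without a topological prior, Chan, Esedo\=glu and Nikolova \cite{CEN} showed that one may minimize over functions with values in $[0,1]$ and then threshold. This principle survives the addition of a topological loss, with neither a double-well potential nor a filter.

\begin{corollary}
Let $\Lambda_n\to\infty$, and let $v_n\in C_c^\infty(\Omega;[0,1])$ minimize
\[
\int_\Omega|\nabla v|+fv\d x+\Lambda_n\,\ell_g(v)
\]
up to an error which tends to zero. Then the energies of $v_n$ converge to $m_g$, and a subsequence of $v_n$ converges in $L^1$. For every limit $v$ and almost every $t\in(0,1)$, the set $\{v>t\}$ is a global minimizer of \eqref{eq segmentation}.
\end{corollary}

\begin{proof}
Testing with thin smooth profiles for sets in $\A_g$ shows that the upper limit of the energies is at most $m_g$. Hence $\ell_g(v_n)\to0$, and $v_n$ is bounded in $BV$. If $v_n\to v$ along a subsequence, Theorem \ref{theorem simplification} gives
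\[
\int_0^1\Big(\Pg(\{v>t\})+\int_{\{v>t\}}f\d x\Big)\d t\le\liminf_{n\to\infty}\int_\Omega|\nabla v_n|+fv_n\d x\le m_g .
\]
The integrand on the left is at least $m_g$ for every $t$. So it equals $m_g$ almost everywhere, and both inequalities are equalities.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma spectral}}\label{appendix spectral}

We have $\Lk(J,J')=\int J\cdot\mathsf BJ'$, where $\mathsf BJ'$ is the Biot-Savart field of $J'$. It satisfies $\curl\mathsf BJ'=J'$. The form $\Lk$ is symmetric and bounded on $\J$ with the $L^2$-norm. If $A\in L^2$ has compact support and $\curl A\in\J$, then $\Lk(\curl A,J')=\int A\cdot J'$.

\begin{proof}[Proof of (1)]
{\bf Step 1.} Let $\mathsf X=\chi(d)\nabla d$, where $\chi\in C_c^\infty(-2r,2r)$ is non-negative and equal to $1$ on $[-r,r]$. Its flow $\Phi_t$ satisfies $v\circ\Phi_{-t}\le v\le v\circ\Phi_t$ for $t\ge0$. Moreover, $\Phi_{2r}$ maps $\{d\ge-r\}$ into $\{d\ge r\}$, and $\Phi_{-2r}$ maps $\{d\le r\}$ into $\{d\le-r\}$.

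Suppose that a linked system has $\min_\gamma v>\max_{\gamma'}v$. Move $\gamma$ forwards and $\gamma'$ backwards for the time $2r$. The two families remain disjoint. In the end $\gamma\subset F$ and $\gamma'\cap\overline F=\emptyset$, which contradicts $\dim H_1(F)\le g$. So $\ell_g(v)=0$.

{\bf Step 2.} We move currents in the same way. Let $\|J\|_-=\|J'\|_+=1$, and let $J_t=(D\Phi_t\,J/\det D\Phi_t)\circ\Phi_t^{-1}\in\J$. Then $\partial_tJ_t=\curl(\mathsf X\times J_t)$. By the monotonicity of $v$, we have $\|J_t\|_-\le C$ for $0\le t\le2r$. Thus $K:=J_{2r}$ satisfies $K-J=\curl A$ with $\|A\|_-\le C$. In the same way, $K':=J'_{-2r}$ satisfies $K'-J'=\curl A'$ with $\|A'\|_+\le C$. The two weights are reciprocal, so the Cauchy-Schwarz inequality gives
\[
|\Lk(J,J')-\Lk(K,K')|\le C .
\]
The part of $K$ in $\{d<r\}$ comes from the region where $v=0$, and the part of $K'$ in $\{d>-r\}$ from the region where $v=1$. Hence
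\[
\|K\|_2\le Ce^{\lambda/2},\quad\|K\|_{L^2(\{d<r\})}\le C,\quad\|K'\|_2\le C,\quad\|K'\|_{L^2(\{d>-r\})}\le Ce^{-\lambda/2}.
\]

{\bf Step 3.} Let $\zeta$ be a smooth cut-off with $\zeta=0$ on $\{d\le r/2\}$ and $\zeta=1$ on $\{d\ge r\}$. The function $\operatorname{div}(\zeta K)=\nabla\zeta\cdot K$ has mean zero on the connected smooth domain $\{r/2<d<r\}$. Bogovski\u\i's operator \cite[Theorem III.3.1]{Galdi} yields a field in $W^{1,2}_0$ of this domain with the same divergence. It depends linearly on $\nabla\zeta\cdot K$ and is bounded in terms of its $L^2$-norm. Subtracting it from $\zeta K$, we obtain $\widehat K\in\J$, supported in $\{d\ge r/2\}$, with $\|K-\widehat K\|_2\le C$. In the same way we obtain $\widehat K'\in\J$, supported in $\{d\le-r/2\}$, with $\|K'-\widehat K'\|_2\le Ce^{-\lambda/2}$. Therefore
\[
|\Lk(K,K')-\Lk(\widehat K,\widehat K')|\le|\Lk(K-\widehat K,K')|+|\Lk(\widehat K,K'-\widehat K')|\le C .
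\]
The field $\mathsf B\widehat K'$ is curl-free in $F$, and $\widehat K$ has compact support in $F$. So the bilinear form $b(J,J')=\Lk(\widehat K,\widehat K')$ depends on $J'$ only through the class of $\mathsf B\widehat K'$ in $H^1(F)$. It has rank at most $g$, and thus $\sigma_g(v,\lambda)\le C$.
\end{proof}

\begin{proof}[Proof of (2)]
Consider a linked system with $t=\min_\gamma v$, $s=\max_{\gamma'}v$ and $t-s>6Mh$. After a radial retraction through the set $\{v=0\}$, we may assume that all loops lie in $\overline B_R$. Let $X$ and $Y$ be the unions of the closed cubes of the grid $h\Z^3$ which meet $\gamma$ and $\gamma'$ respectively. Then $\dist(X,Y)>h$ and $\lk(X,Y)>g$.

The first homology of a union of cubes is spanned by simple closed edge paths. So there is a linked system of such paths in $X$ and $Y$, each of length at most $Ch^{-2}$. By Gauss' formula, its linking matrix $\mathsf L$ has entries of size at most $Ch^{-6}$. Since $|\det\mathsf L|\ge1$, the smallest singular value of $\mathsf L$ is at least $h^{6g}/C$.

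Mollify the unit currents along these paths at the scale $h/4$. This gives fields $J_a,J'_a\in\J$, $0\le a\le g$, with the same linking matrix and with $L^2$-norms at most $Ch^{-7/2}$. On their supports we have $v\ge t-2Mh$ and $v\le s+2Mh$ respectively. If $b$ has rank at most $g$, there is a unit vector $\alpha\in\R^{g+1}$ such that $J=\sum\alpha_aJ_a$ satisfies $b(J,\cdot)=0$. For a suitable unit vector $\beta$ and $J'=\sum\beta_aJ_a'$, we have $\Lk(J,J')\ge h^{6g}/C$. Also,
\[
\|J\|_-\|J'\|_+\le Ch^{-7}e^{-\lambda(t-s-4Mh)/2}.
\]
Hence $\sigma_g(v,\lambda)\ge C^{-1}h^{6g+7}e^{\lambda(t-s-4Mh)/2}$, and the claim follows by taking logarithms.
\end{proof}

\section{Proof of Lemma \ref{lemma straight}}\label{appendix straight}

\begin{proof}
Let $(\beta_p)$ be the barycentric coordinates of a tetrahedron. Consider a disc of type $I|J$, and let $r_{pq}\in(0,\infty)$ be the value of $\beta_p/\beta_q$ at its new corner on the edge $[p,q]$, for $p\in I$ and $q\in J$. We replace the disc by
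\[
\Delta=\{\phi=1\},\qquad\phi=\sum_{p\in I}\frac{\beta_p}{\sum_{q\in J}r_{pq}\beta_q}.
\]
For the quadrilaterals in a given tetrahedron, we always call the same pair of vertices $I$. For a triangle, both ways of naming the sides give the plane through its corners.

The tetrahedron is the join of the simplices spanned by $I$ and by $J$. Along each segment of the join, $\phi$ is a positive multiple of $s/(1-s)$, where $s=\sum_{p\in I}\beta_p$. Hence $\Delta$ is a smooth graph over the product of these two simplices, and it depends smoothly on the numbers $r_{pq}$. It meets faces in straight segments between its corners, so the discs in adjacent tetrahedra match. If the corners lie in the plane $\sum_Ia_p\beta_p=\sum_Ja_q\beta_q$, then $r_{pq}=a_q/a_p$, and $\Delta$ is the section by this plane.

Two different discs in a tetrahedron can be named so that $I\subset I'$, $J'\subset J$, and $r_{pq}>r'_{pq}$ for all $p\in I$ and $q\in J'$. Then $\phi'>\phi=1$ on $\Delta$, so the new discs are disjoint. The resulting surface is therefore embedded. It is glued from the same discs as $S$, and it crosses each edge the same number of times. So it is homeomorphic to $S$ and encloses the same vertices.

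Near a corner, all adjacent discs are graphs in the direction of the edge. Near any other point of a face, both adjacent discs are graphs in a direction which lies in the face and is transversal to their common segment. Hence the surface is locally a Lipschitz graph.
\end{proof}

\end{document}
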